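# The optimal condition on the singular potential in a Navier–Stokes–Cahn–Hilliard system with chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu proved that a two-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis has unique global strong solutions, strictly separated from the pure phases, if the singular potential satisfies an exponential growth condition. We replace that condition by the divergence of one integral at each pure phase, and prove that the new condition is necessary and sufficient. The well-posedness result also allows concentration-dependent mobilities. When the condition fails, an admissible nutrient source drives a uniform mixture at rest to a pure phase in finite time. We also find the exact separation criterion for strong solutions in three dimensions. The logarithmic potential violates it.

## 1. Introduction and results

### 1.1. The problem

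Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain. On $\Omega\times(0,T)$ we consider

$$
\begin{aligned}
&v_t+v\cdot\nabla v-\operatorname{div}(2\eta(\varphi)Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \operatorname{div}v=0,\\
&\varphi_t+v\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu)-\alpha(\varphi-c_0),\\
&\mu=-B\Delta\varphi+\beta(\varphi)-\theta\varphi-\chi\sigma,\\
&\sigma_t+v\cdot\nabla\sigma=\operatorname{div}\big(n(\varphi)\nabla(\sigma-\chi\varphi)\big)-\mathcal C h(\varphi)\sigma+S,
\end{aligned}\tag{1}
$$

with $v=0$ and $\partial_\nu\varphi=\partial_\nu\mu=\partial_\nu\sigma=0$ on $\partial\Omega$, and with initial values $(v_0,\varphi_0,\sigma_0)$. Our standing assumptions are:

* $B>0$, $\alpha\ge0$, $|c_0|<1$ and $\theta,\chi,\mathcal C\in\mathbb R$;
* $\eta,m,n\in C^2[-1,1]$ are positive and $h\in C^1[-1,1]$;
* $\beta\in C^2(-1,1)$ is strictly increasing, $\beta(0)=0$, and $\beta(r)\to\pm\infty$ as $r\to\pm1$.

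The model comes from Lam and Wu [LW]. The system of He and Wu [HW] is the case $m=n=1$, $\beta=A\Psi_0'$, $\theta=A\theta_0$. The normalization $\beta(0)=0$ is obtained by adding a constant to $\mu$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, $\|\cdot\|_q$ for the $L^q$ norm, and $\bar u$ for the mean of $u$. We abbreviate $L^q(0,T;H^k(\Omega))$ to $L^qH^k$, and similarly for other Bochner spaces. Let $H^2_N=\{u\in H^2:\partial_\nu u=0\}$, let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero, and put

$$
X=H^1L^2\cap L^2H^2\subset C([0,T];H^1),\qquad
\mathcal A=\{u\in H^2_N:\ |u|<1\text{ a.e.},\ -B\Delta u+\beta(u)\in H^1\}.
$$

Data are **admissible** if $v_0\in H^1_0$ is divergence free, $\varphi_0\in\mathcal A$, $\sigma_0\in H^1$ and $S\in L^2L^2$. These are exactly the data of [HW].

A **strong solution** satisfies (1) and the boundary and initial conditions a.e., with

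$$
v,\sigma\in X,\quad p\in L^2H^1,\quad \mu\in L^\infty H^1\cap L^2H^2,\quad \varphi\in L^\infty H^2\cap H^1H^1,\quad |\varphi|<1\text{ a.e.}
$$

Then $\varphi$ is continuous on $\overline\Omega\times[0,T]$. The solution is **separated** if $\max|\varphi|<1$. We measure the singularity of the potential by

$$b_\pm(s)=|\beta(\pm(1-s))|,\qquad 0<s\le1 .$$

### 1.2. Previous results

For $d=2$ and $m=n=1$, He and Wu [HW, Theorems 2.1 and 2.2] obtained a unique global separated strong solution with $\varphi\in C_w([0,T];H^3)$. They assumed that $\beta'$ is monotone near $\pm1$ and that $\beta'\le Ce^{C|\beta|}$. The last condition forces $b_\pm(s)\ge c|\log s|$ for small $s$.

For two-dimensional Cahn–Hilliard equations, Gal, Giorgini and Grasselli [GGG] relaxed it to $\beta'\le Ce^{C|\beta|^\kappa}$ with $\kappa<2$. The weakest condition I know of is due to Gal and Poiatti [GP]:

$$b_\pm(s)\ge c|\log s|^{\gamma}\quad\text{for small }s,\text{ with some }\gamma>\tfrac12. \tag{2}$$

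Non-degenerate variable mobility was treated for the two-dimensional Cahn–Hilliard equation in [CGGG]. Grasselli, Ouyang and Wu [GOW] treated it for a fluid model with a surfactant and unmatched densities. Their separation and uniqueness results in two dimensions again use growth assumptions on the potentials.

In three dimensions, separation at all positive times for the local Cahn–Hilliard equation is known for sufficiently strong algebraic singularities [MZ, LP]. For the logarithmic potential it is known for the nonlocal equation [P]. For system (1), see [HW2, HW3] for local strong solutions and eventual regularity.

All these growth conditions are sufficient conditions. I know of no earlier necessary one.

### 1.3. New results

For $b\ge0$ define

$$
J_2[b]=\int_0^{1/2}\frac{b(s)^2}{s\log^2 s}\,ds,\qquad
J_3[b]=\int_0^{1/2}\frac{b(s)^{3/2}}{s^{1/2}}\,ds .
$$

Our condition is

$$J_d[b_+]=J_d[b_-]=\infty. \tag{$W_d$}$$

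**Theorem 1.** *Let $d=2$ and $T>0$. The following are equivalent.*

1. *$(W_2)$ holds.*
2. *For all admissible data, (1) has a separated strong solution on $[0,T]$.*
3. *For all admissible data, (1) has a strong solution on $[0,T]$ with $\varphi\in L^\infty H^3$.*

*In this case the strong solution is unique, with $p$ determined up to a function of time, and*

$$
\varphi\in C([0,T];H^3)\cap L^2H^4,\qquad \mu\in C([0,T];H^1)\cap L^2H^3\cap H^1(0,T;(H^1)'). \tag{3}
$$

*Moreover $|\varphi|\le1-\delta$, where $\delta>0$ depends on the data only through bounds for $\|S\|_{L^2L^2}$ and the $H^1$ norms of $v_0$, $\sigma_0$ and $-B\Delta\varphi_0+\beta(\varphi_0)$. If*

$$\mathcal C=0,\qquad S\in L^1(0,\infty;L^1),\qquad \sup_{t\ge0}\int_t^{t+1}\|S\|^2<\infty, \tag{4}$$

*then $\delta$ can be chosen independent of $T$.*

Thus $(W_2)$ is the exact hypothesis under which the main theorem of [HW] holds. The next result shows that the obstruction also arises dynamically, from constant initial values.

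**Theorem 2.** *Suppose that $(W_d)$ fails, $m\equiv1$ and $\chi\neq0$. Let $\Omega$ be arbitrary if $d=2$, and a ball if $d=3$. For every $T>0$ there are $S\in L^2L^2$ and a strong solution with*

$$(v_0,\varphi_0,\sigma_0)=(0,c_0,0),\qquad \max_{\overline\Omega}|\varphi(T)|=1 .$$

*These data admit no separated strong solution on $[0,T]$. If $d=2$, we can also arrange that $\varphi(T)\notin H^3$.*

**Theorem 3.** *Let $d=3$ and assume $(W_3)$. Then every strong solution is separated, satisfies (3), and is the only strong solution with its data.*

The following examples locate the thresholds.

| $d$ | size of $b_\pm(s)$ as $s\to0$ | $(W_d)$ holds if and only if |
|---|---|---|
| 2 | $\lvert\log s\rvert^\gamma$ | $\gamma\ge1/2$ |
| 2 | $\lvert\log s\rvert^{1/2}(\log\lvert\log s\rvert)^{-a}$ | $a\le1/2$ |
| 3 | $s^{-\gamma}$ | $\gamma\ge1/3$ |
| 3 | $s^{-1/3}\lvert\log s\rvert^{-a}$ | $a\le2/3$ |

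Unlike (2), condition $(W_2)$ prescribes no minimal rate of blow-up for $\beta$. By monotonicity, it holds as soon as $b_\pm(s_k)\ge c|\log s_k|^{1/2}$ along one sequence $s_k\to0$, however sparse. For pure powers in three dimensions, the sufficiency of $\gamma\ge1/3$ also follows from the standard $W^{2,6}$ estimate. The new points there are the exact criterion and its necessity.

The logarithmic potential violates $(W_3)$, so the separation theorem of [HW] is false in three dimensions. Theorem 2 uses the source $S$. It does not decide the separation problem for the unforced three-dimensional Cahn–Hilliard equation with logarithmic potential.

As in [HW, GP], we deduce separation from an elliptic problem at fixed time. The new ingredients are a sharp elliptic estimate (§2), a construction of elliptic solutions that touch a pure phase (§5), and an exact controllability theorem (§6).

## 2. A sharp elliptic estimate

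The proof uses level truncations in the manner of Maz'ya and Talenti. Inequality (6) below is a discrete form of the Hansson–Brezis–Wainger embedding for $d=2$, and of the Sobolev–Lorentz embedding for $d=3$.

**Lemma 4.** *Let $\gamma$ be continuous and nondecreasing on an open interval $I\ni0$, with $\gamma(0)=0$. Let $u\in H^2_N$ take values in $I$ a.e. and satisfy $-B\Delta u+\gamma(u)=f\in H^1$. If $M\in I$ and $\frac12\le M\le\max u$, then*

$$J_d[\gamma(M-\cdot)]\le C_*(1+\|f\|_{H^1})^3,$$

*where $C_*$ depends only on $\Omega$ and $B$.*

*Proof.* Put $K=1+\|f\|_{H^1}$, $b(s)=\gamma(M-s)$, and $t_j=2^{-dj}|\Omega|/2$ for $j\ge0$.

*Step 1: truncations.* Let $0\le w\in H^1$ have decreasing rearrangement $w^*$, and put $w_j=w^*(t_j)$. Then $|\{w>w_j\}|\le t_j\le|\{w\ge w_j\}|$. The function

$$T_jw=\min\{(w-w_j)_+,\,w_{j+1}-w_j\}$$

vanishes on at least half of $\Omega$. The Sobolev–Poincaré inequality in $W^{1,1}$ gives

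$$(w_{j+1}-w_j)\,t_{j+1}^{1-1/d}\le C\|\nabla T_jw\|_1\le Ct_j^{1/2}\|\nabla T_jw\| .$$

Hence

$$2^{-(d-2)j}(w_{j+1}-w_j)^2\le C\|\nabla T_jw\|^2. \tag{5}$$

*Step 2: the right-hand side.* Let $\omega_j=(1+j)^{-2}$ if $d=2$, and $\omega_j=2^{-j}$ if $d=3$. Put $a_j=|f|^*(t_j)$. Then $a_0\le C\|f\|$, and summing (5) gives

$$\sum_j2^{-(d-2)j}(a_{j+1}-a_j)^2\le C\|\nabla f\|^2 .$$

The discrete Hardy inequality for $d=2$, and Young's convolution inequality for $d=3$, yield

$$\sum_j\omega_ja_j^2\le CK^2. \tag{6}$$

With a constant $C_0\ge1$ to be fixed in Step 3, define the nondecreasing sequences

$$F_j=\frac1{t_j}\int_0^{t_j}|f|^*\le\sum_{l\ge0}2^{-dl}a_{j+l+1},\qquad G_j=C_0\sum_{l\ge0}4^{-l}F_{j+l}.$$

The shift $(x_j)\mapsto(x_{j+l})$ has norm at most $1+l$ on $\ell^2(\omega)$ if $d=2$, and at most $2^{l/2}$ if $d=3$. Therefore

$$\sum_j\omega_jG_j^2\le CK^2. \tag{7}$$

*Step 3: the solution.* Let $k_j=(u_+)^*(t_j)$, so that $k_j\uparrow\max u$. Test the equation with $T_ju_+$. Since $\gamma(u)T_ju_+\ge0$,

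$$B\|\nabla T_ju_+\|^2\le(k_{j+1}-k_j)\,t_jF_j .$$

By (5), $k_{j+1}-k_j\le C_04^{-j}F_j$ for a suitable $C_0=C_0(\Omega,B)\geq 1$. Summing, we get

$$\max u-k_j\le s_j:=4^{-j}G_j ,$$

and $s_j$ decreases to $0$.

For $0\le k<k_j$, test the equation with $\min\{(u-k)_+/\epsilon,1\}$ and let $\epsilon\to0$. This gives $\gamma(k)|\{u>k\}|\le\int_{\{u>k\}}|f|$. Since $|\{u>k\}|\ge t_j$, it follows that $\gamma(k)\le F_j\le G_j$. Taking $k=M-s$, we obtain

$$b(s)\le G_j\qquad\text{whenever } s_j<s\le\tfrac12. \tag{8}$$

*Step 4: summation.* If $d=3$, apply (8) on the intervals $(s_{j+1},s_j]$ and for $s>s_0$. By (7),

$$J_3[b]\le CG_0^{3/2}+2\sum_jG_{j+1}^{3/2}s_j^{1/2}\le CG_0^{3/2}+2\sum_j2^{-j}G_{j+1}^2\le CK^2 .$$

If $d=2$, then (7) gives $G_j\le CK(1+j)$. So $s_j<2^{N-j}$ for all $j$, with an integer $0\le N\le C+\log_2K$. By (8), $b\le G_{i+N+1}$ on $[2^{-i-1},2^{-i}]$ for $i\ge1$. Hence

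$$J_2[b]\le C\sum_{i\ge1}i^{-2}G_{i+N+1}^2\le C(N+3)^2K^2\le CK^3 .\qquad\square$$

**Corollary 5.** *Assume $(W_d)$. For each $K>0$ there is $\delta(K)\in(0,\frac14)$ with the following property. Let $\gamma,u,f$ satisfy the assumptions in the first two sentences of Lemma 4, with $\|f\|_{H^1}\le K$. If $0<\delta\le\delta(K)$ and $\gamma=\beta$ on $[-1+\delta,1-\delta]$, then $\max|u|<1-\delta$.*

*Proof.* By monotone convergence, $J_d[b_\pm(\delta+\cdot)]>C_*(1+K)^3$ for all small $\delta$. Lemma 4 with $M=1-\delta$ then excludes $\max u\ge1-\delta$. The same argument applies to $-u$, with the nonlinearity $r\mapsto-\gamma(-r)$. $\square$

Corollary 5 applies to any model in which $-B\Delta\varphi+\beta(\varphi)$ is bounded in $H^1$. For example, consider the classical Cahn–Hilliard equation with constant mobility and a potential continuous on $[-1,1]$. Its finite-energy solutions with mean in $(-1,1)$ satisfy $\mu\in L^\infty(\tau,\infty;H^1)$ for every $\tau>0$ [AW]. Under $(W_d)$ they are therefore uniformly separated on $[\tau,\infty)$. This improves (2) for that equation as well.

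## 3. Regularity and uniqueness

**Lemma 6.** *Let $d\in\{2,3\}$. Every separated strong solution satisfies (3). Two separated strong solutions with the same data coincide.*

*Proof.* Separation gives $\beta(\varphi)\in L^\infty H^2\cap H^1L^2$. The equation for $\mu$ and elliptic regularity then give $\varphi\in L^\infty H^3\cap L^2H^4$. Differentiating that equation in time gives $\mu_t\in L^2(0,T;(H^1)')$. Also

$$m(\varphi)\Delta\mu=\varphi_t+v\cdot\nabla\varphi+\alpha(\varphi-c_0)-m'(\varphi)\nabla\varphi\cdot\nabla\mu\in L^2H^1 ,$$

so $\mu\in L^2H^3$. By interpolation $\mu\in C([0,T];H^1)$. Hence $\Delta\varphi\in C([0,T];H^1)$, and (3) follows.

Now let $(v,\varphi,\mu,\sigma)$ be the difference of two separated solutions, indexed by $1$ and $2$. Put

$$
\begin{gathered}
U=\|v\|^2+\|\varphi\|^2+\|\sigma\|^2,\qquad V=\|\nabla v\|^2+\|\varphi\|_{H^2}^2+\|\nabla\sigma\|^2,\\
\ell=\|v\|_4+\|\varphi\|_\infty+\|\nabla\varphi\|+\|\sigma\| .
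\end{gathered}
$$

Test the three evolution equations with $v$, $\varphi$ and $\sigma$. We use that $\varphi_i\in L^\infty H^3$ and $v_i,\mu_i,\sigma_i\in L^\infty H^1$.

By separation, $\|\mu+B\Delta\varphi\|\le C\ell$. Thus

$$(m(\varphi_1)\nabla\mu,\nabla\varphi)=-(\mu,\operatorname{div}(m(\varphi_1)\nabla\varphi))\ge c\|\Delta\varphi\|^2-C\ell V^{1/2}-C\ell^2 .$$

Modulo gradients, the difference of the capillary forces is $-B(\Delta\varphi\nabla\varphi_1+\Delta\varphi_2\nabla\varphi)$. Its $L^2$ norm is at most $CV^{1/2}$.

The differences of the coefficients $\eta,m,n,h$ are bounded by $C\|\varphi\|_\infty$. They multiply $Dv_2$, $\nabla\mu_2$, $\nabla(\sigma_2-\chi\varphi_2)$ and $\sigma_2$, all of which lie in $L^\infty L^2$.

The surviving transport terms are $(v\cdot\nabla v_2,v)$, $(v\cdot\nabla\varphi_2,\varphi)$ and $(\sigma_2v,\nabla\sigma)$. These, the cross term $\chi(n(\varphi_1)\nabla\varphi,\nabla\sigma)$ and the reaction terms are bounded by $C\ell V^{1/2}+C\ell^2$.

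Altogether $U'+cV\le C\ell V^{1/2}+C\ell^2$. By compact embeddings, $\ell\le\epsilon V^{1/2}+C_\epsilon U^{1/2}$ for every $\epsilon>0$. So $U'\le CU$, and $U\equiv0$. $\square$

Every strong solution satisfies $-B\Delta\varphi+\beta(\varphi)=\mu+\theta\varphi+\chi\sigma\in L^\infty H^1$. Under $(W_d)$, Corollary 5 and the continuity of $\varphi$ show that it is separated. With Lemma 6, **this proves Theorem 3**, as well as uniqueness, (3), and the implication $2\Rightarrow3$ in Theorem 1.

## 4. Global existence in two dimensions

Let $d=2$ and assume $(W_2)$. We derive bounds that do not depend on the behaviour of the potential near $\pm1$. The velocity estimate follows [GMT], and the treatment of the mobility follows the idea of [CGGG].

### 4.1. Approximation

By Corollary 5, $\varphi_0$ is separated, and hence $\varphi_0\in H^3$. Fix $\delta_0\in(0,\frac14)$ with $\|\varphi_0\|_\infty,|c_0|\le1-2\delta_0$. Extend $\eta,m,n,h$ to bounded functions on $\mathbb R$ with bounded derivatives, keeping positive lower bounds for $\eta,m,n$.

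Fix $L\ge8(1+|\theta|+\chi^2)$. For $\delta\le\delta_0$, choose a nondecreasing $\beta_\delta\in C^1(\mathbb R)$ with $\beta_\delta=\beta$ on $[-1+\delta,1-\delta]$ and $\beta_\delta'(r)=L$ for $|r|\ge1$. Its primitive satisfies

$$\Phi_\delta(r):=\int_0^r\beta_\delta\ \ge\ \tfrac L2(|r|-1)_+^2\ \ge\ \tfrac L4r^2-\tfrac L2. \tag{9}$$

Replace $\beta$ by $\beta_\delta$ in (1). Use the Galerkin scheme with $N$ Stokes eigenfunctions for $v$ and $N$ Neumann eigenfunctions for $\varphi,\mu,\sigma$, with projected initial data. The projections of $\varphi_0$ converge in $H^3$, so for large $N$ they take values in $[-1+\delta_0,1-\delta_0]$. Consequently $\mu(0)$ is bounded in $H^1$ uniformly in $N$ and $\delta$. All constants below are independent of $N$ and $\delta$.

### 4.2. Lower-order bounds

Let

$$E=C_1+\tfrac12\|v\|^2+\tfrac B2\|\nabla\varphi\|^2+\int_\Omega\Phi_\delta(\varphi)-\tfrac\theta2\|\varphi\|^2+\tfrac12\|\sigma\|^2-\chi(\sigma,\varphi).$$

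By (9), $E\ge c(1+\|v\|^2+\|\varphi\|_{H^1}^2+\|\sigma\|^2)$ if $C_1$ is large. Testing the four equations with $v$, $\mu$, $\varphi_t$ and $\sigma-\chi\varphi$ gives

$$E'+\mathcal D=-\alpha(\mu,\varphi-c_0)+(S-\mathcal Ch(\varphi)\sigma,\sigma-\chi\varphi), \tag{10}$$

where $\mathcal D=\int_\Omega\big(2\eta|Dv|^2+m|\nabla\mu|^2+n|\nabla(\sigma-\chi\varphi)|^2\big)$.

Since $\beta_\delta(r)(r-c_0)\ge\beta(c_0)(r-c_0)$, the right side of (10) is at most $CE+\|S\|^2$. The Galerkin solutions therefore exist on $[0,T]$, and

$$\sup_{[0,T]}E+\int_0^TY\le C,\qquad Y:=1+\|\nabla v\|^2+\|\nabla\mu\|^2+\|\nabla\sigma\|^2. \tag{11}$$

The mean $\bar\varphi(t)$ lies between $\bar\varphi_0$ and $c_0$. As in [MZ], this gives

$$\delta_0|\beta_\delta(r)|\le\beta_\delta(r)(r-\bar\varphi)+C\qquad(r\in\mathbb R). \tag{12}$$

Testing the equation for $\mu$ with $\varphi-\bar\varphi$ now bounds $\|\beta_\delta(\varphi)\|_1$, and hence $|\bar\mu|$, by $CY^{1/2}$. Testing it with $-\Delta\varphi$ gives $B\|\Delta\varphi\|^2\le\|\nabla(\mu+\theta\varphi+\chi\sigma)\|\,\|\nabla\varphi\|$. With Ladyzhenskaya's inequality we obtain

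$$\|\mu\|_{H^1}\le CY^{1/2},\qquad \|\varphi\|_{H^2}+\|v\|_4+\|\sigma\|_4\le CY^{1/4},\qquad \|\nabla\varphi\|_4\le CY^{1/8}. \tag{13}$$

### 4.3. Higher-order bounds

Let $\mathbf A$ be the Stokes operator and put

$$Z=Y^2+\|\mathbf Av\|^2+\|\nabla\varphi_t\|^2+\|\Delta\sigma\|^2 .$$

We repeatedly use $1\le Y\le Z^{1/2}$ and $\|\nabla v\|_4+\|\nabla\sigma\|_4\le CY^{1/4}Z^{1/4}$.

*Velocity.* Write $\mathbf Av=-\Delta v+\nabla\pi$ with $\bar\pi=0$. By [GMT, Appendix B] (also [HW, Lemma 2.1]),

$$\|\pi\|_{H^1}\le C\|\mathbf Av\|,\qquad \|\pi\|\le C\|\nabla v\|^{1/2}\|\mathbf Av\|^{1/2}.$$

So $\|\pi\|_4\le CY^{1/8}Z^{3/8}$. Test the momentum equation with $\mathbf Av$ and integrate the term containing $\nabla\pi$ by parts:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla v\|^2+\int_\Omega\eta|\mathbf Av|^2
&=\big((\mu+\chi\sigma)\nabla\varphi-v\cdot\nabla v+2\eta' Dv\nabla\varphi-\pi\eta'\nabla\varphi,\ \mathbf Av\big)\\
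&\le C\big(Y^{5/8}Z^{1/2}+Y^{1/2}Z^{3/4}+Y^{1/4}Z^{7/8}\big).
\end{aligned}\tag{14}
$$

Testing with $v_t$ gives $\|v_t\|\le CZ^{1/2}$.

*Nutrient.* By (13), $\|\operatorname{div}(n\nabla\varphi)\|\le CY^{1/4}$. Testing with $-\Delta\sigma$ gives

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla\sigma\|^2+\int_\Omega n|\Delta\sigma|^2
&=\big((v-n'\nabla\varphi)\cdot\nabla\sigma+\chi\operatorname{div}(n\nabla\varphi)+\mathcal Ch\sigma-S,\ \Delta\sigma\big)\\
&\le CY^{1/2}Z^{3/4}+\|S\|Z^{1/2}.
\end{aligned}\tag{15}
$$

*Chemical potential.* Put $\Gamma=v\cdot\nabla\varphi+\alpha(\varphi-c_0)$, so that $\|\Gamma\|\le CY^{3/8}$. The equations and (13) give

$$\|\varphi_t\|_{(H^1)'}\le CY^{1/2},\qquad \|\sigma_t\|_{(H^1)'}\le C(Y^{1/2}+\|S\|).$$

The mean of $\varphi_t$ is bounded, so $\|\varphi_t\|_{H^1}\le CZ^{1/2}$. By interpolation, $\|\varphi_t\|\le CY^{1/4}Z^{1/4}$.

Test the equation for $\varphi$ with $\Delta\mu$ and use $\|\nabla\mu\|_4^2\le C\|\nabla\mu\|\|\Delta\mu\|$. This yields

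$$\|\Delta\mu\|\le C\big(\|\varphi_t\|+\|\Gamma\|+\|\nabla\varphi\|_4^2\|\nabla\mu\|\big)\le CY^{1/4}Z^{1/4}. \tag{16}$$

Next test it with $\mu_t$, and use the time derivative of the equation for $\mu$:

$$
\begin{aligned}
&\frac d{dt}\Big[\tfrac12\int_\Omega m|\nabla\mu|^2+(\Gamma,\mu)\Big]+B\|\nabla\varphi_t\|^2+\int_\Omega\beta_\delta'(\varphi)\varphi_t^2\\
&\qquad=\theta\|\varphi_t\|^2+\chi(\sigma_t,\varphi_t)+(v_t\cdot\nabla\varphi+v\cdot\nabla\varphi_t+\alpha\varphi_t,\mu)+\tfrac12\int_\Omega m'\varphi_t|\nabla\mu|^2 .
\end{aligned}\tag{17}
$$

The term containing $\beta_\delta'$ is nonnegative. Up to constants, the four terms on the right are bounded respectively by

$$Y^{1/2}Z^{1/2},\qquad (Y^{1/2}+\|S\|)Z^{1/2},\qquad Y^{3/4}Z^{1/2},\qquad \|\varphi_t\|\|\nabla\mu\|\|\Delta\mu\|\le CYZ^{1/2}.$$

Since $|(\Gamma,\mu)|\le CY^{7/8}$, the quantity

$$H=C_2+\tfrac12\|\nabla v\|^2+\tfrac12\|\nabla\sigma\|^2+\tfrac12\int_\Omega m|\nabla\mu|^2+(\Gamma,\mu)$$

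is comparable to $Y$ if $C_2$ is large. The right sides of (14), (15) and (17) are all at most $CY^{1/4}Z^{7/8}+C\|S\|Z^{1/2}$. Adding them and using Young's inequality, we get

$$H'+cZ\le CYH+C\|S\|^2. \tag{18}$$

By (11) and Gronwall's lemma, $\sup Y+\int_0^TZ\le C$.

### 4.4. Removing the approximation

Fix $\delta$ and let $N\to\infty$. By the Aubin–Lions lemma, along a subsequence $v$ and $\sigma$ converge in $L^2H^1$, and $\varphi$ converges in $C([0,T];W^{1,4})$. The function $\mu$ and the highest derivatives converge weakly, and they enter the equations linearly.

The limit solves (1) with $\beta_\delta$ in place of $\beta$, and it lies in the function spaces of a strong solution. The pressure is given by the Helmholtz decomposition. Moreover

$$\|\mu+\theta\varphi+\chi\sigma\|_{L^\infty H^1}\le K,\qquad K\text{ independent of }\delta .$$

Choose $\delta=\min\{\delta_0,\delta(K)\}$. Corollary 5 with $\gamma=\beta_\delta$ gives $|\varphi|\le1-\delta$. Hence $\beta_\delta(\varphi)=\beta(\varphi)$, and we have a separated strong solution of (1). This proves $1\Rightarrow2$, with the stated dependence of $\delta$.

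### 4.5. Uniformity in time

Assume (4) and return to the Galerkin solutions. Now $\bar\sigma$ is bounded on $[0,\infty)$, so $\|\sigma-\chi\varphi\|^2\le C(1+\mathcal D)$. Let $\epsilon=1/(4+4\alpha)$. For any constant $c$ with $|c|\le1-\delta_0$, the convexity of $\Phi_\delta$ gives

$$(\mu,\varphi-c)\ge B\|\nabla\varphi\|^2+\int_\Omega\Phi_\delta(\varphi)-\epsilon\mathcal D-C_3(1+\|\varphi\|^2),$$

with $C_3$ independent of $L$ and $T$. Choose $L\ge8C_3$. By (9),

$$(\mu,\varphi-c)\ge B\|\nabla\varphi\|^2+\tfrac12\int_\Omega\Phi_\delta(\varphi)-\epsilon\mathcal D-C .$$

With $c=c_0$, (10) becomes $E'+\frac12\mathcal D\le C(1+\|S\|^2)$. With $c=\bar\varphi$, the left side is at most $C\mathcal D^{1/2}\|\nabla\varphi\|$, and we get $E\le C(1+\mathcal D)$.

Thus $E(t)$ and $\int_t^{t+1}Y$ are bounded on $[0,\infty)$. The constants in (18) depend on $T$ only through $\sup E$. The uniform Gronwall lemma now makes $K$, and hence $\delta$, independent of $T$.

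## 5. Admissible states that touch a pure phase

**Proposition 7.** *Suppose that $(W_d)$ fails, and let $x_0\in\Omega$. There is $\varphi_*\in\mathcal A$ with $\bar\varphi_*=c_0$ and $|\varphi_*(x_0)|=1$. If $d=2$, it can be chosen outside $H^3$. If $d=3$, it can be chosen to depend only on $|x-x_0|$.*

*Proof.* By symmetry and translation, assume that $x_0=0$ and $J_d[b]<\infty$, where $b=b_+$. Write $\mathbb B_R$ for the ball of radius $R$ centred at $0$.

*Step 1: reduction to a subsolution.* For some small $R$ we shall construct $\psi\in H^2(\mathbb B_R)$ and $g\in H^1(\mathbb B_R)$, with $g$ locally bounded away from $0$, such that

$$\psi(0)=0,\qquad 0<\psi\le1\ \text{ for }x\ne0,\qquad \partial_\nu\psi\ge0\ \text{ on }\partial\mathbb B_R,\qquad B\Delta\psi+b(\psi)\le g. \tag{19}$$

Given these, let $u\in H^2_N(\mathbb B_R)$, with $|u|<1$ a.e., solve $-B\Delta u+\beta(u)=g$. This problem has a unique solution for every $g\in L^2$, by the theory of maximal monotone operators [Br].

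By (19), $1-\psi$ is a subsolution. Testing the difference with $(1-\psi-u)_+$ and using the strict monotonicity of $\beta$, we obtain

$$0\le1-u\le\psi. \tag{20}$$

In particular $u(0)=1$.

Suppose $u(x_1)=1$ at some $x_1\in\mathbb B_R\setminus\{0\}$. Then $B\Delta u=\beta(u)-g>0$ near $x_1$, which is impossible at an interior maximum. So $0\le u<1$ in $\mathbb B_R\setminus\{0\}$, and elliptic regularity gives $u\in H^3_{\rm loc}(\mathbb B_R\setminus\{0\})$.

Let $0\le\zeta\le1$ be a smooth radial cutoff, equal to $1$ near $0$. Set $\varphi_*=\zeta u+(1-\zeta)c$, with the constant $c$ determined by $\bar\varphi_*=c_0$. If the support of $\zeta$ is small, then $|c|<1$. Near $0$ we have $-B\Delta\varphi_*+\beta(\varphi_*)=g$. Away from $0$, $\varphi_*$ is separated and of class $H^3$. Hence $\varphi_*\in\mathcal A$.

*Step 2: the case $d=3$.* The map $s\mapsto s/b(s)$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Define $s(r)$ by $s/b(s)=r^2$, and put $\Lambda(r)=b(s(r))$. Then $\Lambda$ is decreasing, $b(r^2\Lambda(r))=\Lambda(r)$, and $|\{\Lambda>\lambda\}|=(b^{-1}(\lambda)/\lambda)^{1/2}$. The layer-cake formula gives

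$$\int_0^\infty\Lambda^2\,dr=2\int_0^\infty\big(\lambda\,b^{-1}(\lambda)\big)^{1/2}d\lambda=\frac23\int_0^1\frac{b(s)^{3/2}}{s^{1/2}}\,ds<\infty .$$

Put

$$g_1(r)=\int_r^1\frac{2\Lambda(\rho/2)}{\rho}\,d\rho .$$

Then $g_1$ is decreasing, $g_1(r)\le Cr^{-1/2}$, and $\int_0^1(g_1')^2r^2\,dr<\infty$. So $g_1(|x|)\in H^1(\mathbb B_1)$. Integrating only over $(r,2r)$ shows that $g_1(r)\ge\Lambda(r)$ for $r\le\frac12$.

Let $\psi$ be the radial solution of $\Delta\psi=6g_1$ with $\psi(0)=0$. It belongs to $H^2$, and

$$\psi'(r)=6r^{-2}\int_0^rg_1\rho^2\,d\rho\ge2rg_1(r).$$

Hence $\psi\ge r^2g_1\ge r^2\Lambda$, and so $b(\psi)\le\Lambda\le g_1$. For small $R$, (19) holds with $g=(6B+1)g_1$. By uniqueness, $u$ is radial.

*Step 3: the case $d=2$, basic subsolution.* The function $P(\tau)=b(e^{-8\tau})$ is increasing, and $\int_1^\infty P^2\tau^{-2}d\tau<\infty$. In particular $P(\tau)=o(\sqrt\tau)$. Put

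$$g_0(x)=1+\int_1^{\log(1/|x|)}\frac{2P(2\tau)}{\tau}\,d\tau .$$

Then $g_0\in H^1(\mathbb B_R)$ and $g_0=o\big(\sqrt{\log(1/|x|)}\big)$. Integrating only over $\tau\ge\frac12\log(1/|x|)$ shows that $g_0\ge1+b(|x|^8)$ for $|x|\le e^{-2}$. For small $R$, therefore,

$$B\Delta|x|^8+b(|x|^8)\le g_0\quad\text{in }\mathbb B_R. \tag{21}$$

This already gives a state that touches $1$. To leave $H^3$, we insert small copies of a solution of the obstacle problem, whose Laplacian jumps at the free boundary.

*Step 4: the case $d=2$, insertion of the profiles.* Let $\Theta(y)=(1-|y|^2)_+^2$. Then $\Theta\in W^{2,\infty}$ and $\Delta\Theta=(16|y|^2-8)\mathbf 1_{\mathbb B_1}$, so $\Theta\notin H^3(\mathbb B_2)$. Fix $Q\in C_c^\infty(\mathbb B_2)$ with $Q=\Delta\Theta$ in $\mathbb B_1$ and $Q\ge0$ elsewhere.

Let $\epsilon_j=2^{-j}$ for $j\ge1$. By weak compactness in $H^3$, there are $e_j\in(0,1)$ such that

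$$w\in H^3(\mathbb B_2),\quad |w-\Theta|\le e_j\quad\Longrightarrow\quad\|\nabla^3w\|_{L^2(\mathbb B_2)}\ge1/\epsilon_j. \tag{22}$$

For a small number $\rho_j>0$, put $x_j=(\rho_j,0)$ and define $r_j$ and $\ell_j$ by

$$e_j\epsilon_jr_j^2=(2\rho_j)^8,\qquad \ell_j=b\big((\rho_j/2)^8\big)+64B(2\rho_j)^6 .$$

Let $\xi_j$ be the logarithmic cutoff equal to $1$ for $|x-x_j|\le\rho_j^3$ and to $0$ for $|x-x_j|\ge\rho_j^2$. It satisfies $\|\nabla\xi_j\|^2=2\pi/\log(1/\rho_j)$.

We choose $\rho_1<R/4$ and $\rho_{j+1}<\rho_j/4$ so that

$$2r_j\le\rho_j^3,\qquad \|\xi_j(\ell_j-g_0)\|_{H^1}\le2^{-j},\qquad \ell_j-b(2\epsilon_jr_j^2)\le Be_j\epsilon_j. \tag{23}$$

This is possible for the following reasons.

* The first inequality holds for all small $\rho_j$, because $r_j$ is a fixed multiple of $\rho_j^4$.
* The second holds for all small $\rho_j$, because $g_0\in H^1$ and both $\ell_j$ and $g_0$ are $o\big(\sqrt{\log(1/\rho_j)}\big)$ on $\operatorname{supp}\xi_j$.
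* The left side of the third equals $P(\tau)-P(\tau-L_j)+o(1)$, where $\tau=\log(2/\rho_j)$ and $L_j>0$ does not depend on $\rho_j$. Since $P(\tau)=o(\tau)$, its lower limit as $\tau\to\infty$ is $0$.

Now set

$$
\psi=|x|^8+\sum_j\epsilon_jr_j^2\,\Theta\Big(\frac{x-x_j}{r_j}\Big),\qquad
g=g_0+\sum_j\Big[\xi_j(\ell_j-g_0)+B\epsilon_jQ\Big(\frac{x-x_j}{r_j}\Big)\Big].
$$

The summands have disjoint supports. We have $\psi\in W^{2,\infty}$, and $g\in H^1$ by (23) and the scale invariance of the Dirichlet integral. On $\operatorname{supp}\xi_j$, the left side of (21) is at most $\min\{g_0,\ell_j\}\le g_0+\xi_j(\ell_j-g_0)$. Since $\Delta\Theta\le Q$ and $b(\psi)\le b(|x|^8)$, (19) holds.

*Step 5: the case $d=2$, failure of $H^3$ regularity.* Let $u$ be the solution from Step 1, and put

$$w_j(y)=\frac{1-u(x_j+r_jy)}{\epsilon_jr_j^2},\qquad y\in\mathbb B_2 .$$

By (20), $0\le w_j\le\Theta+e_j\le2$. In particular $\beta(u)\ge b(2\epsilon_jr_j^2)$ at the corresponding points. In $\mathbb B_1$, (23) gives

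$$B\epsilon_j\Delta w_j=g-\beta(u)\le\ell_j+B\epsilon_j\Delta\Theta-b(2\epsilon_jr_j^2)\le B\epsilon_j(\Delta\Theta+e_j).$$

So $w_j-\Theta+\frac14e_j(1-|y|^2)$ is superharmonic in $\mathbb B_1$ and nonnegative on $\partial\mathbb B_1$. It is therefore nonnegative in $\mathbb B_1$. Outside $\mathbb B_1$ we have $w_j\ge0=\Theta$. Hence $|w_j-\Theta|\le e_j$ on $\mathbb B_2$.

By (22) and scaling,

$$\|\nabla^3u\|_{L^2(x_j+\mathbb B_{2r_j})}=\epsilon_j\|\nabla^3w_j\|_{L^2(\mathbb B_2)}\ge1 .$$

These discs are disjoint and converge to $0$. Thus $u$, and with it $\varphi_*$, is not of class $H^3$ in any neighbourhood of $0$. $\square$

**End of the proof of Theorem 1.** If $(W_2)$ fails, take $\varphi_0=\varphi_*$. No solution with this initial value is separated. None belongs to $L^\infty H^3$ either, since together with $\varphi\in C([0,T];H^1)$ this would force $\varphi_0\in H^3$. So each of statements 2 and 3 implies statement 1. $\square$

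## 6. Reaching a prescribed admissible state

The following result needs no growth condition on $\beta$.

**Proposition 8.** *Let $m\equiv1$, $\chi\ne0$ and $T>0$. Let $\varphi_*\in\mathcal A$ with $\bar\varphi_*=c_0$. If $d=3$, assume that $\Omega$ is a ball and $\varphi_*$ is radial. Then there are $S\in L^2L^2$ and a strong solution with initial value $(0,c_0,0)$ and $\varphi(T)=\varphi_*$.*

*Proof.* Put $f_*=-B\Delta\varphi_*+\beta(\varphi_*)$. Let $\lambda_1$ be the first positive Neumann eigenvalue, and let $\|u\|_{-1}=\|\nabla\mathcal Nu\|$. Put $\kappa=B\lambda_1^2/2$, and fix $\epsilon>0$ so small that

$$q:=\frac{1-e^{-\kappa T}}{\kappa T}+\Big(\frac{2\epsilon}{B\lambda_1}\Big)^{1/2}<1 .$$

*Step 1: the controls.* For $z\in H^1$ of mean zero, define with the Neumann heat semigroup

$$g_z(t)=\frac tT\,e^{\epsilon(T-t)\Delta}z .$$

Then $g_z(0)=0$, $g_z(T)=z$ and $\|g_z\|_X\le C\|\nabla z\|$.

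Write $\partial_tg_z=z/T+R_z$. On an eigenfunction with eigenvalue $\lambda$, the map $z\mapsto R_z(t)$ is multiplication by

$$\frac{e^{-\epsilon\lambda(T-t)}-1}{T}+\frac tT\,\epsilon\lambda\, e^{-\epsilon\lambda(T-t)} .$$

The square of each summand has integral at most $\epsilon\lambda/2$ over $(0,T)$. For the first summand this follows from $(1-e^{-x})^2\le x$. Hence

$$\int_0^T\|R_z\|_{-1}^2\le2\epsilon\|z\|^2\le\frac{2\epsilon}{\lambda_1}\|\nabla z\|^2. \tag{24}$$

*Step 2: an auxiliary flow.* For large $k$, let $\beta_k$ equal $\beta$ on $[-1+\frac1k,1-\frac1k]$, extended continuously by constants. It is Lipschitz and nondecreasing. Consider, with Neumann conditions,

$$\varphi_t=\Delta w,\qquad w=-B\Delta\varphi+\beta_k(\varphi)-g_z,\qquad\varphi(0)=c_0. \tag{25}$$

We estimate its Galerkin approximations. Let $y=\|\nabla w\|$, so that $y(0)=0$. We have $\frac12(y^2)'=-(\varphi_t,w_t)$ and $(z,\varphi_t)=-(\nabla z,\nabla w)$. The monotonicity of $\beta_k$ gives

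$$\tfrac12(y^2)'+B\|\nabla\varphi_t\|^2\le(\partial_tg_z,\varphi_t)\le\frac{\|\nabla z\|}{T}\,y+\|R_z\|_{-1}\|\nabla\varphi_t\| ,$$

and hence

$$(y^2)'+B\|\nabla\varphi_t\|^2\le\frac{2\|\nabla z\|}{T}\,y+\frac1B\|R_z\|_{-1}^2. \tag{26}$$

Also $B\|\nabla\varphi_t\|^2=B\|\nabla\Delta w\|^2\ge2\kappa y^2$. Apply the square-root form of Gronwall's lemma to $e^{\kappa t}y$, and use (24):

$$y(t)\le\frac{1-e^{-\kappa t}}{\kappa T}\|\nabla z\|+\Big(\frac1B\int_0^t\|R_z\|_{-1}^2\Big)^{1/2}\le q\|\nabla z\|. \tag{27}$$

Testing the equation for $w$ with $-\Delta\varphi$ gives $\|\Delta\varphi\|\le C\|\nabla(w+g_z)\|$. The mean of $w$ is controlled by the argument following (12), since $\bar\varphi\equiv c_0$. Together with (26), these bounds give a solution of (25) with

$$\|\varphi\|_{L^\infty H^2\cap H^1H^1}+\|w\|_{L^\infty H^1\cap L^2H^2}\le C(\|\nabla z\|),\quad\text{uniformly in }k. \tag{28}$$

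Passing to the weak limit at time $T$ in (27), we see that

$$w_z:=-B\Delta\varphi(T)+\beta_k(\varphi(T))-z\quad\text{satisfies}\quad\|\nabla w_z\|\le q\|\nabla z\|. \tag{29}$$

For two solutions with controls $z_1$ and $z_2$, testing with $\mathcal N(\varphi_1-\varphi_2)$ gives

$$\sup_t\|\varphi_1-\varphi_2\|_{-1}\le C\|z_1-z_2\|. \tag{30}$$

In particular the solution is unique. In a ball, it is radial whenever $z$ is.

*Step 3: a fixed point.* Let

$$\mathcal K=\Big\{z\in H^1:\ \bar z=0,\ \|\nabla z\|\le\frac{\|\nabla f_*\|}{1-q}\Big\},$$

restricted to radial functions if $d=3$. This is a compact convex subset of $L^2$. By (29), the map

$$\Xi(z)=f_*-w_z-\overline{(f_*-w_z)}$$

sends $\mathcal K$ into itself.

If $z_i\to z$ in $\mathcal K$, then (28) and (30) give $\varphi_i(T)\rightharpoonup\varphi(T)$ in $H^2$. So $\Xi(z_i)\to\Xi(z)$ weakly in $L^2$, and then strongly because $\mathcal K$ is compact. By Schauder's theorem, $\Xi$ has a fixed point $z_k$. The corresponding solution $(\varphi_k,w_k)$ of (25) satisfies

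$$-B\Delta\varphi_k(T)+\beta_k(\varphi_k(T))=f_*+\text{const}.$$

Subtract the equation for $\varphi_*$ and test with $\varphi_k(T)-\varphi_*$, which has mean zero. This gives

$$\|\nabla(\varphi_k(T)-\varphi_*)\|\le C\|\beta_k(\varphi_*)-\beta(\varphi_*)\| .$$

The right side tends to $0$ by dominated convergence.

*Step 4: the limit $k\to\infty$.* By (28), along a subsequence $\varphi_k\to\varphi$ uniformly, $w_k\rightharpoonup w$, and $g_{z_k}\rightharpoonup g$ in $X$. The functions $\beta_k(\varphi_k)$ are bounded in $L^2L^2$, and their absolute values tend to infinity wherever $|\varphi|\ge1$. By Fatou's lemma, $|\varphi|<1$ a.e. Hence $\beta_k(\varphi_k)\to\beta(\varphi)$ a.e. and weakly in $L^2L^2$. The limit has the regularity in (28) and satisfies

$$\varphi_t=\Delta w,\quad w=-B\Delta\varphi+\beta(\varphi)-g,\quad\varphi(0)=c_0,\quad\varphi(T)=\varphi_*,\quad g(0)=0 .$$

*Step 5: the velocity.* Consider the momentum equation with this $\varphi$, zero initial velocity, and the force $(w+g-\theta\varphi)\nabla\varphi\in L^\infty L^2$.

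If $d=2$, it has a solution with $v\in X$ and $p\in L^2H^1$. This follows by the Galerkin method from the energy estimate and (14), now with $Y=1+\|\nabla v\|^2$ and $Z=Y^2+\|\mathbf Av\|^2$.

If $d=3$, the force is a radial vector field and hence a gradient. We take $v=0$ and absorb the force in the pressure.

*Step 6: the nutrient and the source.* Let $\Gamma=\operatorname{div}(\varphi v)+\alpha(\varphi-c_0)$. It has mean zero and vanishes at $t=0$. Also $\Gamma\in L^2L^2$, and $\Gamma_t\in L^2(0,T;(H^1)')$ because $(\varphi v)_t\in L^2L^2$. Thus $\mathcal N\Gamma\in X$. Define

$$\mu=w-\theta c_0-\mathcal N\Gamma,\qquad \sigma=\chi^{-1}\big(g-\theta(\varphi-c_0)+\mathcal N\Gamma\big).$$

Both satisfy the Neumann condition. We have $\mu\in L^\infty H^1\cap L^2H^2$, $\sigma\in X$ and $\sigma(0)=0$. Moreover

$$\Delta\mu=\varphi_t+\Gamma,\qquad \mu+\chi\sigma=w+g-\theta\varphi=-B\Delta\varphi+\beta(\varphi)-\theta\varphi .$$

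So the first three lines of (1) hold. The fourth holds with

$$S:=\sigma_t+v\cdot\nabla\sigma-\operatorname{div}\big(n(\varphi)\nabla(\sigma-\chi\varphi)\big)+\mathcal Ch(\varphi)\sigma .$$

This function lies in $L^2L^2$, because $\sigma,\varphi\in X$, $\ v,\nabla\varphi\in L^\infty L^6$, and $\nabla\sigma\in L^2L^3$. $\square$

**Proof of Theorem 2.** Apply Proposition 8 to the state $\varphi_*$ of Proposition 7, taking $x_0$ to be the centre of the ball if $d=3$. This gives the required solution.

Let $T_*\in(0,T]$ be the first time at which $\max|\varphi|=1$. By Lemma 6, a separated strong solution on $[0,T]$ with the same data would coincide with ours on $[0,T_*)$. By continuity it would reach a pure phase at time $T_*$, which is a contradiction. $\square$
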